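\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathcal P}
\def\Ric{\mathrm{Ric}}
\def\Var{\mathrm{Var}}
\def\vol{\mathrm{Vol}}
\newtheorem*{prob}{Problem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Local maxima of the Yamabe constant with many Yamabe metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a local maximum of the Yamabe constant on a closed
$3$-manifold contains a metric of constant curvature, provided any two
of its unit-volume Yamabe metrics satisfy $g_1\le 193\,g_2$. The number
of Yamabe metrics is not restricted and may be infinite; the known
result, due to Anderson, allows at most two. In dimension $n\ge3$ the
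class contains an Einstein metric provided the volume forms satisfy
$dV_{g_1}\le 100\,dV_{g_2}$. Under the same hypotheses, the slope of the
Yamabe constant is comparable to the $L^2$ norm of the trace-free Ricci
tensor.

The proof averages Obata's identity over all pairs of Yamabe metrics,
which reduces the question to an inequality between moments of a
probability measure on an interval. We do not remove the comparability
hypothesis, so this is a partial answer to the problem of whether local
maxima are Einstein.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a closed connected manifold of dimension $n\ge3$. Einstein
metrics on $M$ are the critical points of the functional
$$
\mathcal E(g)=\vol_g(M)^{-(n-2)/n}\int_M R_g\,dV_g .
$$
The {\em Yamabe constant} of a conformal class $C$ and the
{\em Yamabe invariant} of $M$ are
$$
Y(C)=\inf_{g\in C}\mathcal E(g),\qquad Y(M)=\sup_C Y(C).
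$$
By the work of Yamabe, Trudinger, Aubin \cite{Aubin} and Schoen
\cite{Schoen-1}, the infimum is attained, and $Y(C)<Y(S^n)$ unless
$(M,C)$ is the round conformal sphere (see \cite{LP}). In this paper a
{\em Yamabe metric} is a minimizer of unit volume. It has constant scalar
curvature.

The minimax defining $Y(M)$ was designed to produce Einstein metrics
\cite{Kobayashi,Schoen-2}. If a class contains only one Yamabe metric,
and that metric is not Einstein, then a small deformation in the
direction opposite to its trace-free Ricci tensor raises the Yamabe
constant. This disposes of the case $Y(C)\le0$. Positive classes, however,
can contain many Yamabe metrics. For instance, the product class on
$S^1\times S^{n-1}$ contains a circle of them once the first factor is
long enough \cite{Schoen-2}. The function $Y$ is then a minimum of
several competing functions, and a deformation that raises one of them
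may lower another. This leads to the following long-standing question
(see \cite{Anderson} and, for global maxima,
\cite[Question 1.3]{Macbeth}).

\begin{prob}
Does a conformal class that locally maximizes $Y$ contain an Einstein
metric?
\end{prob}

In the opposite direction, B\"ohm, Wang and Ziller \cite{BWZ} related
the stability of an Einstein metric to the local maximality of its
conformal class. In dimension three, the round class has recently been
shown to be a global maximum on spherical space forms
\cite{Loren,MWYZ}; these results do not address other local maxima. On
the Problem itself, Anderson \cite{Anderson} proved the following.

\begin{thm}[Anderson]\label{anderson}
If $C$ is a local maximum of $Y$ and contains at most two Yamabe metrics,
then $C$ contains an Einstein metric.
\end{thm}

Macbeth \cite{Macbeth} described what happens when there are more. If $C$
attains $Y(M)$, then the suitably weighted trace-free Ricci tensors of its
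Yamabe metrics average to zero with respect to some probability measure.
The Problem thus asks whether these tensors can cancel without vanishing.

Informally, our argument runs as follows. The trace-free Ricci tensors of
two conformal metrics differ by a multiple of a Lie derivative, and this
gives Obata's integral identity \cite{Obata}. The identity expresses a
positive correlation between the two tensors. It does not immediately
prevent cancellation, because its weight depends on the pair of metrics
and is not the weight that appears in the average. We show that, after
summing over all pairs, the discrepancy between the weights is controlled
by the variances of two powers of the conformal factor. These variances
are small enough if the Yamabe metrics stay within a fixed, fairly large,
ratio of one another.

\section{Main results}

Write $E_g=\Ric_g-\frac1nR_g\,g$. Given a Yamabe metric $g$, define the
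{\em slope} of the Yamabe constant at $g$ by
$$
s(g):=\sup_k\ \liminf_{t\to0^+}\frac{Y([g+tk])-Y([g])}{t},
$$
where $k$ ranges over smooth trace-free symmetric $2$-tensors with
$\|k\|_{L^2(g)}\le1$. The slope is nonnegative, and it vanishes if $[g]$
is a local maximum of $Y$ in the $C^\infty$ topology.

\begin{thm}\label{main}
There is a universal constant $c>0$ with the following property. Let $C$
be a conformal class on a closed $3$-manifold such that
\begin{equation}\label{pinch3}
g_1\le 193\,g_2\quad\mbox{for all Yamabe metrics } g_1,g_2\in C .
\end{equation}
Then every Yamabe metric $g\in C$ satisfies
$$
c\,\|E_g\|_{L^2(g)}\le s(g)\le\|E_g\|_{L^2(g)} .
$$
\end{thm}

There is a version in every dimension, stated in terms of volume forms.

\begin{thm}\label{main2}
Let $n\ge3$ and let $\Lambda\ge1$ satisfy
\begin{equation}\label{Lambda}
\sinh\Big(\frac{\log\Lambda}{2n}\Big)\,
\sinh\Big(\frac{(n-1)\log\Lambda}{2n}\Big)<2 .
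\end{equation}
Let $C$ be a conformal class on a closed $n$-manifold such that
\begin{equation}\label{pinchn}
dV_{g_1}\le\Lambda\,dV_{g_2}\quad
\mbox{for all Yamabe metrics } g_1,g_2\in C .
\end{equation}
Then every Yamabe metric $g\in C$ satisfies
$$
c\,\|E_g\|_{L^2(g)}\le s(g)\le\|E_g\|_{L^2(g)},
$$
where $c>0$ depends only on $n$ and $\Lambda$.
\end{thm}

\begin{rmk}\label{constants}
\
\begin{enumerate}
\item[(a)] The value $\Lambda=100$ satisfies \eqref{Lambda} for all
$n\ge3$. For each $\beta<2$, so does $\Lambda=n^\beta$ when $n$ is large.
\item[(b)] The hypotheses allow a continuum of Yamabe metrics. In the
product class on $S^1\times S^2$, the Yamabe metrics are the translates of
a metric $r(t)^2(dt^2+g_{S^2})$ \cite{Schoen-2}, and \eqref{pinch3} says
that $\max r\le\sqrt{193}\,\min r$.
\item[(c)] We do not claim that the constants are optimal.
\end{enumerate}
\end{rmk}

Since the slope vanishes at a local maximum, we obtain an answer to the
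Problem for these classes.

\begin{cor}\label{cor1}
Let $C$ be a local maximum of $Y$ satisfying the hypotheses of
Theorem~\ref{main} or Theorem~\ref{main2}. Then the Yamabe metrics in $C$
are Einstein.
\end{cor}

Einstein $3$-manifolds have constant curvature. Together with
Theorem~\ref{anderson}, this gives the next corollary.

\begin{cor}
Let $M$ be a closed $3$-manifold with no metric of constant curvature.
Then any local maximum of $Y$ on $M$ contains at least three Yamabe
metrics, and two of them differ at some point by a factor greater than
$193$.
\end{cor}

Finally, the constants do not depend on the manifold or on the class, so
the theorems apply to sequences.

\begin{cor}
Let $g_i$ be Yamabe metrics on closed $3$-manifolds whose conformal
classes satisfy \eqref{pinch3}. Then $s(g_i)\to0$ if and only if
$\|E_{g_i}\|_{L^2(g_i)}\to0$.
\end{cor}

\section{Review of tools}\label{tool}

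From now on $g$ is a fixed Yamabe metric. Inner products, gradients and
$L^2$ norms $\|\cdot\|$ refer to $g$ unless stated otherwise. For a
positive function $\psi$ we abbreviate $E_\psi:=E_{\psi^{-2}g}$, and we set
$$
\P:=\{\psi>0\ |\ \psi^{-2}g\mbox{ is a Yamabe metric}\}.
$$
Thus $1\in\P$ and $E_1=E_g$.

Each of \eqref{pinch3} and \eqref{pinchn} fails on the round sphere,
whose Yamabe metrics can concentrate at a point. We may therefore assume
throughout that
\begin{equation}\label{strict}
Y([g])<Y(S^n).
\end{equation}

\subsection{First variation and compactness}
If $k$ is trace-free and $\psi\in\P$, the first variation formula for the
total scalar curvature \cite[Chapter 4]{Besse} gives
\begin{equation}\label{first}
\frac{d}{dt}\Big|_{t=0}\mathcal E\big(\psi^{-2}(g+tk)\big)
=-\int_M\psi^{2-n}\langle E_\psi,k\rangle\,dV_g .
\end{equation}
We also need a standard compactness property, whose proof we recall.

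\begin{lemm}\label{compact}
Assume \eqref{strict}. Let $g_i\to g$ smoothly, and let $\psi_i^{-2}g_i$
be Yamabe metrics. Then a subsequence of $\psi_i$ converges smoothly to an
element of $\P$. In particular, $\P$ is compact in $C^\infty(M)$.
\end{lemm}

\begin{proof}
Put $N=\frac{2n}{n-2}$, $a_n=\frac{4(n-1)}{n-2}$ and
$u_i=\psi_i^{-(n-2)/2}$. The Yamabe constant is continuous in the $C^2$
topology \cite[Chapter 4]{Besse}, so $Y_i:=Y([g_i])$ tends to
$Y:=Y([g])$. We have
$$
-a_n\Delta_{g_i}u_i+R_{g_i}u_i=Y_i\,u_i^{N-1},\qquad
\int_Mu_i^N\,dV_{g_i}=1 .
$$
Suppose that $\max u_i\to\infty$ along a subsequence. Rescaling at maximum
points produces a positive solution of $-a_n\Delta v=Yv^{N-1}$ on $\R^n$
with $\int v^N\le1$. Test this equation with $\eta^2v$, where $\eta$ is a
cut-off function on a large ball, and apply the sharp Sobolev inequality.
Letting the radius tend to infinity gives
$$
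Y(S^n)\Big(\int v^N\Big)^{2/N}\le Y\int v^N ,
$$
which contradicts \eqref{strict}.

Hence the $u_i$ are uniformly bounded, and elliptic estimates give a
smoothly convergent subsequence. The limit has unit $L^N$ norm, is
positive by the maximum principle, and has Yamabe quotient $Y$.
\end{proof}

\subsection{Averages of Yamabe metrics}
For a Borel probability measure $\mu$ on $\P$, set
$$
T_\mu:=\int_\P\psi^{2-n}E_\psi\,d\mu(\psi).
$$
This is a smooth trace-free tensor. The next lemma is a quantitative form
of the first-order condition used by Anderson \cite{Anderson} and Macbeth
\cite{Macbeth}.

\begin{lemm}\label{slope}
Assume \eqref{strict}. Then
$$
\min_\mu\|T_\mu\|\le s(g)\le\|E_g\| .
$$
\end{lemm}

\begin{proof}
We have $Y([g+tk])\le\mathcal E(g+tk)$, with equality at $t=0$. The upper
bound follows from \eqref{first} with $\psi=1$.

By Lemma~\ref{compact}, the tensors $T_\mu$ form a compact convex subset
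of $L^2$. Let $T_*$ be its element of least norm. We may assume that
$T_*\ne0$. Convexity gives
\begin{equation}\label{nearest}
\int_M\psi^{2-n}\langle E_\psi,T_*\rangle\,dV_g\ge\|T_*\|^2
\quad\mbox{for all }\psi\in\P .
\end{equation}
Put $k=-T_*/\|T_*\|$ and $g_t=g+tk$. Choose $t_i\to0^+$ realizing the
lower limit in the definition of $s(g)$, and choose Yamabe metrics
$\psi_i^{-2}g_{t_i}$. By Lemma~\ref{compact} we may assume that
$\psi_i\to\psi\in\P$ smoothly. Since
$\mathcal E(\psi_i^{-2}g)\ge Y([g])$,
$$
\frac{Y([g_{t_i}])-Y([g])}{t_i}\ge
\frac{\mathcal E(\psi_i^{-2}g_{t_i})-\mathcal E(\psi_i^{-2}g)}{t_i}.
$$
By the mean value theorem, the right side converges to the derivative in
\eqref{first}. By \eqref{nearest}, this derivative is at least $\|T_*\|$.
\end{proof}

\subsection{Obata's identity}
We use the identity of \cite{Obata} in the following form.

\begin{lemm}[Obata]\label{obata}
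For all $\psi,\phi\in\P$,
$$
\int_M\psi^{3-n}\phi\,\langle E_\psi,E_\psi-E_\phi\rangle\,dV_g=0 .
$$
\end{lemm}

\begin{proof}
The metric $\hat g=\psi^{-2}g$ has constant scalar curvature, so $E_\psi$
is divergence-free with respect to $\hat g$. Therefore, for every vector
field $X$,
$$
0=\int_M\langle E_\psi,\mathcal L_X\hat g\rangle_{\hat g}\,dV_{\hat g}
=\int_M\psi^{2-n}\langle E_\psi,\mathcal L_Xg\rangle\,dV_g ,
$$
where the second equality holds because $E_\psi$ is trace-free.

Take $X=\psi\nabla\phi-\phi\nabla\psi$, so that
$\mathcal L_Xg=2(\psi\nabla^2\phi-\phi\nabla^2\psi)$. The conformal change
formula
$$
E_\psi=E_g+(n-2)\,\psi^{-1}\Big(\nabla^2\psi-\frac{\Delta\psi}{n}\,g\Big)
$$
shows that the trace-free part of $\mathcal L_Xg$ is
$\frac{2}{n-2}\psi\phi\,(E_\phi-E_\psi)$. The lemma follows.
\end{proof}

\section{Strategy}\label{strategy}

By Lemma~\ref{slope}, it is enough to bound $\|T_\mu\|$ from below by a
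multiple of $\|E_g\|$, uniformly in $\mu$. Integrating Lemma~\ref{obata}
with respect to $d\mu(\psi)\,d\mu(\phi)$ gives
\begin{equation}\label{double}
\int_M\mathcal Q\,dV_g=0,
\end{equation}
where
$$
\mathcal Q:=\Big(\int_\P\psi\,d\mu\Big)
\Big(\int_\P\psi^{3-n}|E_\psi|^2d\mu\Big)
-\Big\langle\int_\P\psi^{3-n}E_\psi\,d\mu,\
\int_\P\psi E_\psi\,d\mu\Big\rangle .
$$
At each point of $M$, this is a quadratic form in the family
$(E_\psi)_{\psi\in\P}$. It is indefinite in general. We want it to be
positive definite on the subspace where $T_\mu$ vanishes.

The relevant quantity is the following. For a positive bounded random
variable $\xi$ with moments $m_j=\E\,\xi^j$, put
$$
D_n(\xi):=m_n+m_1m_{n-1}-\sqrt{\Var(\xi)\,\Var(\xi^{n-1})}.
$$
It is homogeneous of degree $n$ in $\xi$. We call a number $K\ge1$
{\em $n$-admissible} if $D_n(\xi)>0$ whenever $\xi$ takes values in
$[1,K]$. Both main theorems reduce to the next statement.

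\begin{thm}\label{main3}
Let $K$ be $n$-admissible, and assume that $\psi\le K\phi$ for all
$\psi,\phi\in\P$. Then there is a constant $A=A(n,K)$ such that
$$
\|E_g\|\le A\,\|T_\mu\|
$$
for every probability measure $\mu$ on $\P$.
\end{thm}

We prove Theorem~\ref{main3} and Theorem~\ref{main} in
Section~\ref{proof}, using two lemmas whose proofs are given in
Section~\ref{proof2}. Higher dimensions are treated in
Section~\ref{general}.

\section{Proof of the main theorem: dimension three}\label{proof}

The first lemma holds in every dimension. It estimates the quadratic form
at a single point.

\begin{lemm}\label{form}
On a probability space, let $\xi$ be a positive bounded random variable
with moments $m_j$, and let $F$ be a square integrable random vector in a
finite-dimensional Euclidean space. Put $\bar F=\E F$ and
$\sigma^2=\E|F-\bar F|^2$. Then
$$
m_n\,\E|F|^2-\big\langle\E[\xi F],\E[\xi^{n-1}F]\big\rangle
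\ge\tfrac12D_n(\xi)\,\sigma^2-B\,|\bar F|\,\sigma ,
$$
where $B=m_1\sqrt{\Var(\xi^{n-1})}+m_{n-1}\sqrt{\Var(\xi)}$.
\end{lemm}

The second lemma is the source of the constant in \eqref{pinch3}.

\begin{lemm}\label{three}
Every $K\ge1$ with $(K+1)^2<16K$ is $3$-admissible.
\end{lemm}

\begin{proof}[\bf Proof of Theorem \ref{main3}]
Below, $A_1,A_2,\dots$ denote positive constants that depend only on $n$
and $K$. Since $1\in\P$, every $\psi\in\P$ satisfies
$K^{-1}\le\psi\le K$.

Fix $x\in M$, and define a probability measure $\pi_x$ on $\P$ by
$$
d\pi_x(\psi)=Z^{-1}\psi(x)^{1-n}\,d\mu(\psi),\qquad
Z=Z(x):=\int_\P\psi(x)^{1-n}\,d\mu(\psi).
$$
On $(\P,\pi_x)$ consider the random variables
$$
\xi=\psi(x),\qquad F=\psi(x)\,E_\psi(x).
$$
Direct substitution gives
\begin{gather*}
T_\mu(x)=Z\,\bar F,\qquad
\int_\P\psi\,d\mu=Z\,m_n,\qquad
\int_\P\psi^{3-n}|E_\psi|^2d\mu=Z\,\E|F|^2,\\
\int_\P\psi^{3-n}E_\psi\,d\mu=Z\,\E[\xi F],\qquad
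\int_\P\psi E_\psi\,d\mu=Z\,\E[\xi^{n-1}F].
\end{gather*}
Hence $Z^{-2}\mathcal Q(x)$ is the left side of the inequality in
Lemma~\ref{form}.

The probability measures on $[1,K]$ form a weakly compact set, and $D_n$
is a continuous function of the law of $\xi$. By admissibility, $D_n$ has
a positive minimum $\gamma=\gamma(n,K)$ on this set. Our variable $\xi$
takes values in $[\xi_0,K\xi_0]$, where
$\xi_0=\min_{\psi\in\P}\psi(x)\ge K^{-1}$. By homogeneity,
$$
D_n(\xi)\ge\gamma K^{-n}.
$$
The quantities $Z$, $Z^{-1}$ and $B$ are bounded in terms of $n$ and $K$.
Lemma~\ref{form} therefore gives
$$
\mathcal Q\ge A_1\,\sigma^2-A_2\,|T_\mu|\,\sigma\quad\mbox{on }M .
$$
Integrate this over $M$. By \eqref{double} and the Cauchy--Schwarz
inequality,
$$
\|\sigma\|\le A_1^{-1}A_2\,\|T_\mu\|.
$$
Since $\E|F|^2=\sigma^2+|\bar F|^2$, it follows that
\begin{equation}\label{average}
\int_\P\|E_\psi\|^2\,d\mu(\psi)\le A_3\,\|T_\mu\|^2 .
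\end{equation}

It remains to compare $E_\psi$ with $E_g$. Lemma~\ref{obata}, applied to
the pair $(1,\psi)$, gives
$$
K^{-1}\|E_g\|^2\le\int_M\psi\,|E_g|^2\,dV_g
=\int_M\psi\,\langle E_g,E_\psi\rangle\,dV_g
\le K\,\|E_g\|\,\|E_\psi\| .
$$
Thus $\|E_g\|\le K^2\|E_\psi\|$ for every $\psi\in\P$. Combined with
\eqref{average}, this proves the theorem.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Condition \eqref{pinch3} says that $\psi\le K\phi$ for all
$\psi,\phi\in\P$, with $K=\sqrt{193}$. For this $K$, the inequality
$(K+1)^2<16K$ is equivalent to $97<7\sqrt{193}$, that is, to $9409<9457$.
So $K$ is $3$-admissible by Lemma~\ref{three}. Theorem~\ref{main3} and
Lemma~\ref{slope} now give the result with $c=A(3,K)^{-1}$.
\end{proof}

\section{Proofs of the auxiliary lemmas}\label{proof2}

\begin{proof}[\bf Proof of Lemma \ref{form}]
Denote the inner product and norm on square integrable random variables
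by $(\cdot,\cdot)$ and $|\cdot|_2$. For any $a,b,f$ we have Buzano's
inequality \cite{Buzano}, in the form
\begin{equation}\label{buzano}
(a,f)(b,f)\le\tfrac12\big((a,b)+|a|_2|b|_2\big)\,|f|_2^2 .
\end{equation}
To check it, we may assume that $|a|_2=|b|_2=1$. Then the left side equals
$$
\tfrac14(a+b,f)^2-\tfrac14(a-b,f)^2\le\tfrac14|a+b|_2^2\,|f|_2^2 ,
$$
and the last expression is the right side of \eqref{buzano}.

Now take $a=\xi-m_1$ and $b=\xi^{n-1}-m_{n-1}$, and put $F'=F-\bar F$.
Then
$$
(a,b)=m_n-m_1m_{n-1}\ge0,
$$
because $a$ and $b$ are increasing functions of $\xi$ with mean zero.
Also
$$
\E[\xi F]=m_1\bar F+\E[aF'],\qquad
\E[\xi^{n-1}F]=m_{n-1}\bar F+\E[bF'] .
$$
Applying \eqref{buzano} to each component of $F'$ and summing, we get
$$
\big\langle\E[aF'],\E[bF']\big\rangle
\le\tfrac12\big(m_n-m_1m_{n-1}+|a|_2|b|_2\big)\sigma^2
=\big(m_n-\tfrac12D_n(\xi)\big)\sigma^2 .
$$
By the Cauchy--Schwarz inequality, the two mixed terms in
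$\langle\E[\xi F],\E[\xi^{n-1}F]\rangle$ add up to at most
$B|\bar F|\sigma$. The remaining term is
$m_1m_{n-1}|\bar F|^2\le m_n|\bar F|^2$. The lemma follows from
$\E|F|^2=|\bar F|^2+\sigma^2$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{three}]
Let $\xi$ take values in $[1,K]$. We must show that
$$
(m_2-m_1^2)(m_4-m_2^2)<(m_3+m_1m_2)^2 .
$$
This is clear if $\xi$ is constant. Otherwise set
$$
d=1-\frac{m_1^2}{m_2}>0,\qquad z=\frac{m_3}{m_2}+m_1 .
$$
After division by $m_2^2$, the inequality becomes
\begin{equation}\label{goal}
d\,\Big(\frac{m_4}{m_2}-m_2\Big)<z^2 .
\end{equation}

Taking expectations in $(\xi-1)(K-\xi)\ge0$ and in
$\xi^2(\xi-1)(K-\xi)\ge0$ gives
\begin{equation}\label{moments}
(K+1)m_1\ge m_2+K,\qquad m_4\le(K+1)m_3-Km_2 .
\end{equation}
Consequently
$$
\frac{m_4}{m_2}-m_2\le(K+1)(z-m_1)-K-m_2\le(K+1)z-2(m_2+K).
$$
So \eqref{goal} holds if the polynomial $z^2-d(K+1)z+2d(m_2+K)$ has
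negative discriminant, that is, if
\begin{equation}\label{disc}
d\,(K+1)^2<8(m_2+K).
\end{equation}
The first inequality in \eqref{moments} gives
$$
d\,(K+1)^2\le(K+1)^2-\frac{(m_2+K)^2}{m_2}.
$$
On the other hand, by the arithmetic-geometric mean inequality,
$$
\frac{(m_2+K)^2}{m_2}+8(m_2+K)=9m_2+10K+\frac{K^2}{m_2}
\ge16K>(K+1)^2 .
$$
The last two displays imply \eqref{disc}.
\end{proof}

\section{Proof of the main theorem: general case}\label{general}

Only Lemma~\ref{three} used the dimension. Its replacement is the
following.

\begin{lemm}\label{alln}
A number $K\ge1$ is $n$-admissible if
$$
\sinh\big(\tfrac12\log K\big)\,\sinh\big(\tfrac{n-1}2\log K\big)<2 .
$$
\end{lemm}

\begin{proof}
Let $\zeta$ be a random variable with values in $[1,L]$ and mean
$\bar\zeta$. Then we have the Kantorovich-type bound
$$
\Var(\zeta)\le(L-\bar\zeta)(\bar\zeta-1)
\le\frac{(L-1)^2}{4L}\,\bar\zeta^2
=\sinh^2\big(\tfrac12\log L\big)\,\bar\zeta^2 .
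$$
The first inequality is the expectation of $(\zeta-1)(L-\zeta)\ge0$. In
the second, the difference of the two sides is
$\big(\frac{L+1}{2\sqrt L}\bar\zeta-\sqrt L\big)^2$.

Apply this to $\zeta=\xi$ and to $\zeta=\xi^{n-1}$, where $\xi$ takes
values in $[1,K]$. Since $m_n\ge m_1m_{n-1}$, we obtain
$$
D_n(\xi)\ge\Big(2-\sinh\big(\tfrac12\log K\big)
\sinh\big(\tfrac{n-1}2\log K\big)\Big)\,m_1m_{n-1}>0 .
\qedhere
$$
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main2}]
The volume form of $\psi^{-2}g$ is $\psi^{-n}dV_g$. So \eqref{pinchn}
says that $\psi\le K\phi$ for all $\psi,\phi\in\P$, with
$K=\Lambda^{1/n}$. By \eqref{Lambda} and Lemma~\ref{alln}, this $K$ is
$n$-admissible. Theorem~\ref{main3} and Lemma~\ref{slope} complete the
proof.
\end{proof}

To verify Remark~\ref{constants}(a), put $\tau=\frac12\log\Lambda$. The
left side of \eqref{Lambda} equals
$$
\tfrac12\Big(\cosh\tau-\cosh\tfrac{(n-2)\tau}{n}\Big).
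$$
For $\Lambda=100$ and $n\ge3$, this is at most
$\frac12\big(5.05-\cosh(\frac13\log10)\big)<1.9$. For $\Lambda=n^\beta$
with $0<\beta<2$, it is $O(n^{\beta/2-1}\log n)$, which tends to zero.

\begin{rmk}
The argument also recovers Theorem~\ref{anderson}. At a local maximum
satisfying \eqref{strict}, Lemma~\ref{slope} gives a measure $\mu$ with
$T_\mu=0$. If $\P$ has at most two elements, then $\xi$ takes at most two
values at each point, so $\xi^{n-1}$ is an affine function of $\xi$. Hence
$D_n(\xi)=2m_1m_{n-1}>0$, with no bound on the ratio of the two values.
Lemma~\ref{form} and \eqref{double} then force $E_\psi=0$ for $\psi$ in the
support of $\mu$.
\end{rmk}

\end{document}
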